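\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{definition}{Definition}

\title{On overpasses, $1$-bridge braids and non-left-orderable surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a nontrivial knot which is the closure of a positive $1$-bridge braid. We give a short proof of Nie's theorem that no surgery on $K$ with slope at least $2g(K)-1$ has left orderable fundamental group. The proof works with a single word, the longitude read from the usual braid diagram, and uses only the Wirtinger relations and the definition of an order. It also shows that $K$ has property (D).
\end{abstract}

\section{Introduction}

A left order on a group is a total order preserved by left multiplication, and a group is left orderable if it is nontrivial and has such an order. A conjecture of Boyer, Gordon and Watson \cite{BGW} says that, among irreducible rational homology $3$-spheres, the L-spaces are exactly those whose fundamental groups are not left orderable. If a nontrivial knot $K$ has a positive L-space surgery, then its L-space slopes are those with $\frac pq\ge 2g(K)-1$ \cite{OS}. So one expects an obstruction to left orders on this whole range.

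For $0\le b\le\omega-2$ and $t\ge1$, the positive $1$-bridge braid $B(\omega,t,b)$ is the braid
$$(\sigma_b\sigma_{b-1}\cdots\sigma_1)(\sigma_{\omega-1}\sigma_{\omega-2}\cdots\sigma_1)^t$$
on $\omega$ strands. The knots obtained by closing these braids have positive L-space surgeries \cite{GLV}. After work on special families in \cite{CGHV,CW,IT,Liang,Tran} and elsewhere, Nie \cite[Theorem 1.2]{Nie20} obtained the expected result for all of them. Our purpose is to simplify its proof.

\begin{theorem}[Nie]\label{main}
Suppose that the closure of $B(\omega,t,b)$ is a nontrivial knot $K$. Then $\pi_1(S^3_{p/q}(K))$ is not left orderable for any slope $\frac pq\ge\omega t+b-t-\omega=2g(K)-1$.
\end{theorem}

Nie derived this from a statement about the knot group \cite[Theorem 1.3]{Nie20}, which we recover as well.

\begin{definition}
Let $G$ be the group of a nontrivial knot $K$, with meridian $\mu$ and preferred longitude $\lambda$. Property (D) for $K$ consists of two conditions.
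\begin{enumerate}[label=(\alph*)]
\item Whenever $G$ acts on $\mathbf R$ by increasing homeomorphisms, a point fixed by $\mu$ and $\lambda$ is fixed by $G$.
\item The smallest submonoid of $G$ which contains $\mu^{-1}$ and $\mu^{2g(K)-1}\lambda$, and is closed under conjugation and taking roots, contains $\mu$.
\end{enumerate}
\end{definition}

\begin{theorem}[Nie]\label{main-D}
The knots in Theorem \ref{main} have property (D).
\end{theorem}

We know of the following approaches to these theorems.
\begin{enumerate}
\item The proof in \cite{Nie20} computes a two-generator presentation of $G$, and the longitude in it, from a genus two handlebody. Both parts of property (D) depend on this computation. Part (b) then takes estimates on all suffixes of a word, three cases, and an induction over a computation tree.

\item Nie \cite{Nie21} later treated all $(1,1)$ L-space knots. A symmetric system of four generators removes the cases, while the geometric computation and the estimates on suffixes remain.

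\item Li \cite{Li} proved that a closed orientable irreducible $3$-manifold of Heegaard genus two with left orderable fundamental group has a co-orientable taut foliation. This gives a route to Theorem \ref{main} through foliations and Floer homology.

\item The closest work is that of Clay, Lu and Staruch \cite{CLS}, who study a variant of part (b), the conjugate-slope property, by reading the longitude in Wirtinger generators. They prove it at slope $c-d-1$ for a positive diagram with $c$ crossings and two overpasses of length $d$ \cite[Proposition 3.8]{CLS}. This gives the slope $2g(K)-1$ for $B(\omega,t,b)$, directly if $t\ge2$ and after a change of braid if $t=1$. They also report that Nie can reach this slope for all positive braid knots. To obstruct left orders one needs a form of part (a) in addition, and the proofs of part (a) known to us are those of \cite{Nie20,Nie21}.
\end{enumerate}

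The shortest route so far thus combines part (a) from \cite{Nie20} with the overpass argument of \cite{CLS}. We simplify it in three places.
\begin{enumerate}
\item Part (a) is proved by carrying the fixed point once along the diagram (Lemma \ref{fixed}). The handlebody, the second presentation and the computation of its peripheral elements are no longer needed. The comparison which ends this proof is the one in \cite[Lemma 4.1]{Nie20}.

\item One overpass is enough for part (b) (Lemma \ref{overpass}), so all $(\omega,t,b)$ are treated at once in the given diagram. The first inequality of that proof is, in other language, the one in \cite[Propositions 3.7 and 3.8]{CLS}. The new step is to substitute it back into the longitude instead of looking for a second overpass.

\item Theorem \ref{main} is deduced inside the ordered group, without an action on the real line, root-closed monoids or slope detection. This step is a standard cofinality argument; compare \cite{BC,CLS}.
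\end{enumerate}

Section \ref{group-section} recalls the Wirtinger presentation, Section \ref{lemma-section} contains the two lemmas, and Section \ref{main-section} deduces the theorems. None of the results above is used in the proofs.

\section{Knot group and longitude from the braid diagram}\label{group-section}

This section fixes notation and recalls two textbook facts.

Take an oriented diagram of a knot $K$ with $c$ crossings, all positive, and let $G=\pi_1(S^3\setminus K)$. We use the same letter for an arc of the diagram and for its Wirtinger generator, which links $K$ positively. Start at a point of an arc $\mu$, walk once along $K$, and write down the letter $u$ each time the walk passes under an arc $u$. The result is a word $W$ with one letter for each crossing. The following facts are standard \cite[Chapter 3]{BZH}.
\begin{enumerate}[label=(W\arabic*)]
\item The arcs generate $G$, and an arc $a$ which passes under $u$ continues as $u^{-1}au$. Hence, when the prefix $U$ of $W$ has been written, the walk is on the arc $U^{-1}\mu U$.
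\item The word $W$ represents the blackboard parallel of $K$. That is, $W=\mu^c\lambda$, where $\lambda$ is the preferred longitude paired with $\mu$.
\end{enumerate}

Now let $K$ be as in Theorem \ref{main}. Draw the braid downwards and number the positions from left to right, so that the positive crossing $\sigma_i$ takes the strand in position $i+1$ over the strand in position $i$. The braid consists of a \emph{short block} $\sigma_b\cdots\sigma_1$, empty if $b=0$, followed by $t$ \emph{long blocks} $\sigma_{\omega-1}\cdots\sigma_1$.

Start the walk at the top of position $b+1$. Then in the short block the arc $\mu$ passes once over each of $b$ strands. In the $i$-th long block a single arc, which we call $a_i$, passes once over each of the other $\omega-1$ strands. There are no other crossings. Since $K$ is a knot, the walk runs through the braid $\omega$ times, entering once at each position. By applying (W1) from the top downwards, we see that the arcs at the top of the braid generate $G$.

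The diagram has $c=(\omega-1)t+b$ crossings and $\omega$ Seifert circles. Seifert's algorithm realizes the genus for a positive diagram \cite{Cro}, and $K$ is nontrivial, so
\begin{equation}\label{count}
c-\omega=\omega t+b-t-\omega=2g(K)-1\ge1.
\end{equation}

\section{Fixed points and invariant preorders}\label{lemma-section}

In this section we prove one lemma for each part of property (D). Actions are written on the right.

\begin{lemma}\label{fixed}
Let $K$ be as in Theorem \ref{main}, and let $G$ act on a totally ordered set by order preserving bijections. If $\mu$ and $\lambda$ fix a point $s$, then $G$ fixes $s$.
\end{lemma}

\begin{proof}
We carry a label along the walk: when the prefix $U$ has been written, the label is $sU$. By (W1), the current arc $U^{-1}\mu U$ fixes the current label. By (W2), the final label is $s$.

The short block multiplies the label by $1$ or $\mu$. The $i$-th long block always multiplies it by $a_i$, because either we pass under $a_i$, or we are on $a_i$ and $a_i$ fixes the label. Put $y=a_1\cdots a_t$, and let $s=s_0,s_1,\ldots,s_\omega=s$ be the labels at the successive visits to the top of the braid. Then
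$$s_{j+1}=s_jy\quad\text{or}\quad s_{j+1}=s_j\mu y.$$
If $sy>s$, then $s_j\ge s$ implies $s_{j+1}\ge sy>s$, which contradicts $s_\omega=s$. In the same way, $sy<s$ is impossible. So $sy=s$, and every $s_j$ equals $s$. Thus all arcs at the top of the braid fix $s$, and they generate $G$.
\end{proof}

We call a reflexive and transitive relation on $G$ an \emph{invariant preorder} if it is preserved by multiplication on both sides. The use of such relations for this problem comes from \cite[Section 3]{Nie20}. The next lemma holds for any positive diagram.

\begin{lemma}\label{overpass}
Suppose that a positive knot diagram with $c$ crossings has an arc $\nu$ which is the overarc of at least $n-1$ crossings, where $1\le n<c$. If an invariant preorder on the knot group satisfies $1\preceq\mu$ and $\mu^{c-n}\lambda\preceq1$, then $\mu\preceq1$.
\end{lemma}

\begin{proof}
Every arc $u$ is conjugate to $\mu$, so $1\preceq u$. Hence deleting letters from a product of arcs can only lower it. For an arc $u$, write $W=UV$, where $U$ is a prefix at which the walk is on $u$, and let $W_u$ be the word $VU$. By (W2) we have $W\preceq\mu^n$, and conjugating by $U$ gives
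$$W_u\preceq u^n.$$

Choose $n-1$ crossings with overarc $\nu$. As $c\ge n+1$, we can choose two further crossings. Call their overarcs $a$ and $e$; the arcs $\nu,a,e$ need not be distinct. In $W_\nu$, keep only the $n-1$ chosen letters $\nu$ and the chosen letter $a$. For some $i$ we get
$$\nu^i\,a\,\nu^{n-1-i}\preceq W_\nu\preceq\nu^n,\qquad\text{so}\qquad a\preceq\nu.$$
In $W_a$, keep only the $n+1$ chosen letters, and lower each of the $n-1$ letters $\nu$ to $a$. For some $j$ we get
$$a^j\,e\,a^{n-j}\preceq W_a\preceq a^n,\qquad\text{so}\qquad e\preceq1.$$
Since $e$ is conjugate to $\mu$, we conclude that $\mu\preceq1$.
\end{proof}

By (\ref{count}), Lemma \ref{overpass} applies to the knots of Theorem \ref{main} with $\nu=a_1$ and $n=\omega$.

\section{Non-left-orderability and property (D) for closures of $1$-bridge braids}\label{main-section}

It remains to choose an ordered set and a preorder for each theorem.

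\begin{proof}[Proof of Theorem \ref{main}]
Take $p,q$ coprime with $q>0$, and let $H=G/\langle\!\langle\mu^p\lambda^q\rangle\!\rangle$ be the fundamental group of the surgery. Since $\mathbf Z^2/\langle(p,q)\rangle\cong\mathbf Z$, there is an element $\kappa\in H$ with $\mu=\kappa^q$ and $\lambda=\kappa^{-p}$ in $H$.

Suppose that $H$ is left orderable. By comparing inverses, we obtain a total order $\le$ on $H$ preserved by right multiplication. As $H$ is nontrivial and normally generated by $\mu$, we have $\kappa\ne1$. After reversing the order if necessary, we have $\kappa>1$.

The downward closed subsets of $H$ are totally ordered by inclusion, and $G$ acts on them by right multiplication. The subsets
$$s_+=\{h: h<\kappa^m\text{ for some }m\in\mathbf Z\},\qquad s_-=\{h: h<\kappa^m\text{ for all }m\in\mathbf Z\}$$
are fixed by $\kappa$, hence by $G$ according to Lemma \ref{fixed}. So each is empty or all of $H$. Since $1\in s_+$ and $1\notin s_-$, we have $s_+=H$ and $s_-=\emptyset$. Thus every $h\in H$ satisfies $\kappa^m\le h<\kappa^{m+1}$ for some $m$, and therefore
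$$h<\kappa^{m+1}\le h\kappa.$$

For $f,g\in G$, let $f\preceq g$ mean that $hf\le hg$ for all $h\in H$. This is an invariant preorder. In $H$ we have $\mu=\kappa^q$ with $q>0$, and $\mu^{c-\omega}\lambda=\kappa^{q(c-\omega)-p}$ with $q(c-\omega)-p\le0$. Hence $1\preceq\mu$ and $\mu^{c-\omega}\lambda\preceq1$. Lemma \ref{overpass} gives $\mu\preceq1$, which contradicts $\kappa^q>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-D}]
A homomorphism $\rho:G\to\mathrm{Homeo}_+(\mathbf R)$ gives the right action $sg=\rho(g)^{-1}(s)$, so part (a) is a case of Lemma \ref{fixed}.

For part (b), let $M$ be the submonoid generated by all conjugates of $\mu^{-1}$ and of $\mu^{2g(K)-1}\lambda=\mu^{c-\omega}\lambda$. Let $f\preceq g$ mean that $fg^{-1}\in M$. This is an invariant preorder with $1\preceq\mu$ and $\mu^{c-\omega}\lambda\preceq1$. By Lemma \ref{overpass}, we have $\mu\in M$. So part (b) holds, even without taking roots.
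\end{proof}

\end{document}
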